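# Classical Limits of Semisimple Frobenius Manifolds: Monodromy Data and Projective Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

We study which semisimple Frobenius manifolds have a classical limit of the same type as the quantum cohomology of a projective space, and how many such limits they have. In dimensions three and four we identify classical limits with complex projective structures on an orbifold whose holonomy is given by the Stokes matrix. Every Stokes matrix with the necessary monodromy at the origin then has infinitely many classical limits. In dimension five or more, almost none has any.

For Fuchsian data we classify all classical limits by multicurves. In particular, the Stokes matrix of $\mathbf{CP}^2$ belongs to infinitely many different series of Gromov–Witten type. They are all branches of Kontsevich's function, and they are indexed by the ideals of the ring of Eisenstein integers. The series that counts rational curves is singled out by uniformization.

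## Introduction

A semisimple Frobenius manifold can be reconstructed from its monodromy data [D1, D2]. A quantum cohomology has a further feature: its potential is a cubic plus a series that vanishes in the classical limit. Dubrovin [D3, §3.8] posed the problem of selecting the semisimple Frobenius manifolds that admit such an expansion. He noted that, in experiments in low dimension, they appear to be rare exceptions.

Guzzetti [G1] carried out the reconstruction in dimension three through the Painlevé VI equation, and recovered the numbers $N_k$ of rational plane curves. His computation needs the position of the small quantum cohomology as an input, besides the Stokes matrix. He asked for a derivation from the monodromy data alone.

We treat both questions for the cohomology type of a projective space. Let $n\ge3$ and
$$\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1},\qquad E=\partial_2+\sum_{\alpha=1}^n(2-\alpha)t^\alpha\partial_\alpha,\qquad F_0=\frac16\sum_{\alpha+\beta+\gamma=n+2}t^\alpha t^\beta t^\gamma .$$
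The charge is $d=n-1$. A **classical solution** is a solution of the WDVV equations with these $\eta$ and $E$, of the form
$$F=F_0+\sum_{k\ge1}p_k(t^3,\dots,t^n)\,e^{kt^2},\tag{1}$$
convergent near $t=0$. By quasi-homogeneity, $p_k$ is a polynomial of degree $k+n-4$, where $\deg t^\alpha=\alpha-2$. We always assume that $F$ is *semisimple*: the operator $\mathcal U$ of multiplication by $E$ has distinct eigenvalues at a generic point. Solutions that differ by a shift of $t^2$ and by quadratic terms are identified.

Two Stokes matrices are *equivalent* if they are related by braids and changes of signs. An upper unitriangular matrix $S$ is **admissible** if $(-1)^{n-1}S^{-1}S^T$ is unipotent with a single Jordan block. For $n=3$ this means that the three entries form a non-zero complex solution of
$$x_0^2+x_1^2+x_\infty^2=x_0x_1x_\infty .\tag{2}$$

### • Results

**i)** The first theorem holds in any dimension.

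**Theorem 1** [section 2]. *The Stokes matrix of a classical solution is admissible. Two classical solutions have equivalent Stokes matrices if and only if one is an analytic continuation of the other, up to a shift of $t^2$ and quadratic terms.*

*For $n\ge5$, the Stokes matrices of classical solutions lie in a countable union of locally closed submanifolds of codimension at least $\lfloor (n-3)^2/4\rfloor$ in the variety of admissible matrices.*

**ii)** In dimensions three and four, admissibility is the only condition.

**Theorem 2** [section 4]. *Let $n=3$ or $4$. Every admissible matrix is the Stokes matrix of infinitely many different classical solutions.*

The proof rests on the following correspondence (section 3). Let $\mathcal O$ be the oriented sphere with $n$ cone points of order two and one puncture. An admissible matrix $S$ defines a representation $\rho_S:\pi_1(\mathcal O)\to PSL_2(\mathbf C)$. Classical solutions with Stokes matrix $S$ correspond to projective structures on $\mathcal O$ with holonomy $\rho_S$.

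**iii)** We call $S$ **Fuchsian** if $\rho_S$ is the holonomy of a complete hyperbolic structure of finite area on $\mathcal O$. For $n=3$ these are the non-zero real solutions of (2), by Fricke's classical description of hyperbolic punctured tori. Let $\operatorname{Aut}(S)$ be the finite group of orientation-preserving isometries of this hyperbolic orbifold.

View $\mathcal O$ as the plane with $n$ marked points. Let $\mathcal L$ be the set of isotopy classes of finite, possibly empty, unions of disjoint simple closed curves such that:

- each curve encloses at least $2$ and at most $n-1$ of the points;
- the number of curves enclosing three points is even.

**Theorem 3** [section 5]. *Let $n=3$ or $4$, and let $S$ be Fuchsian. The classical solutions with Stokes matrix $S$ are in one-to-one correspondence with $\mathcal L/\operatorname{Aut}(S)$. The empty multicurve corresponds to the hyperbolic structure. It gives the only solution whose developing map takes its values in a disc.*

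**iv)** The quantum cohomologies of $\mathbf{CP}^2$, $\mathbf{CP}^3$ and the three-dimensional quadric correspond to the empty multicurve. Their Gromov–Witten invariants are therefore obtained from the Stokes matrix by uniformization. Some selection rule of this kind is necessary, as the case of $\mathbf{CP}^2$ shows. In our normalization its potential is
$$F=F_0+\frac{1}{t^3}\,\varphi(t^3e^{t^2}),\qquad \varphi(s)=\sum_{k\ge1}\frac{9^{3k-2}N_k}{(3k-1)!}\,s^{3k}.\tag{3}$$

**Corollary** [section 6]. *The analytic continuation of $\varphi$ has infinitely many branches that are holomorphic and vanish at $s=0$. Up to a rescaling of $s$, they are in one-to-one correspondence with the ideals of $\mathbf Z[e^{2\pi i/3}]$. The series (3) corresponds to the zero ideal.*

The closest earlier work is Golyshev's. He introduced the differential equations of type $DN$ attached to the matrices of section 1, and proved their modularity for Fano threefolds of Picard rank one [Go]; see also [GS, GV]. The reduction in section 3 is a form of the known symmetric square structure of these equations. The modular group of $\mathbf{CP}^2$ was found in [D2], and triangle groups for projective spaces were studied in [G2].

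Our two constructions adapt methods from the theory of closed surfaces. Section 4 follows the idea of Gallo, Kapovich and Marden [GKM] of cutting along loxodromic curves. Section 5 follows Goldman's proof of his grafting theorem [Gol]. The analogues for surfaces with cusps were posed as questions in [H], so we prove the orbifold cases that we need. To our knowledge, the existence theorem for classical limits, their non-uniqueness and their classification are new.

The paper is organized as follows. Section 1 recalls the known results and describes the initial data of a classical solution. Section 2 proves Theorem 1. Section 3 reduces the problem to a second order equation. Sections 4 and 5 prove Theorems 2 and 3, and section 6 treats the examples.

## 1. Classical Limit and Monodromy Data

### 1.1 Known results

Let $\hat\mu=\operatorname{diag}(\mu_1,\dots,\mu_n)$, with $\mu_\alpha=\alpha-\frac{n+1}2$. We use the following facts from [D1, D2], reviewed in [G1, chapter 1].

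**a)** Where $\mathcal U$ has distinct eigenvalues $u_1,\dots,u_n$, these are local coordinates. The $\partial/\partial u_i$ are the idempotents, and $E=\sum u_i\,\partial/\partial u_i$. There is a matrix $\Psi=(\psi_{i\alpha})$ such that
$$\Psi^T\Psi=\eta,\qquad \Psi\,\mathcal U\Psi^{-1}=U:=\operatorname{diag}(u_1,\dots,u_n),$$
$$\partial_\alpha=\sum_i\frac{\psi_{i\alpha}}{\psi_{i1}}\frac{\partial}{\partial u_i},\qquad \partial_\alpha\partial_\beta\partial_\gamma F=\sum_i\frac{\psi_{i\alpha}\psi_{i\beta}\psi_{i\gamma}}{\psi_{i1}}.\tag{4}$$
Initial values $(u,\Psi)$, with distinct $u_i$, $\Psi^T\Psi=\eta$ and all $\psi_{i1}\ne0$, determine a unique germ of Frobenius manifold. The matrix $\Psi(u)$ continues meromorphically to the universal covering of $\mathbf C^n\setminus\{\text{diagonals}\}$.

**b)** Put $V=\Psi\hat\mu\Psi^{-1}$. The system
$$\frac{dY}{dz}=\Big(U+\frac Vz\Big)Y\tag{5}$$
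has a solution $\Phi(z)z^{\hat\mu}z^R$, with $\Phi$ holomorphic and $\Phi(0)=\Psi$. The matrix $R$ stays constant under analytic continuation. The Stokes matrix $S=(s_{ij})$ is locally constant, and it changes by the action of the braid group. The monodromy $e^{2\pi i\hat\mu}e^{2\pi iR}$ is conjugate to $S^{-1}S^T$.

**c)** Consider the Fuchsian system
$$(\mathcal U-\lambda)\frac{d\xi}{d\lambda}=\Big(\frac12+\hat\mu\Big)\xi .\tag{6}$$
It has non-zero solutions $\xi^{(i)}$, equal near $u_i$ to $(u_i-\lambda)^{-1/2}$ times a holomorphic vector. For the distinguished system of loops $r_1,\dots,r_n$ defined by parallel cuts from the $u_i$, the monodromy is
$$r_i:\ \xi^{(j)}\mapsto\xi^{(j)}-(S+S^T)_{ij}\,\xi^{(i)} .\tag{7}$$
See [D2, Lecture 5] and [G2, §8]. No assumption on $\det(S+S^T)$ or on the eigenvalues of $\hat\mu$ is needed [G3].

**d)** Let $v_1,\dots,v_n$ be vectors with Gram matrix $\langle v_i,v_j\rangle=(S+S^T)_{ij}$, and let $T_i v=v-\langle v,v_i\rangle v_i$. Up to signs, the elementary braids act by
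$$(v_i,v_{i+1})\mapsto(v_{i+1},T_{i+1}v_i).$$
This is also the effect of changing the distinguished system of loops. In the basis $v_i$ one has $T_1\cdots T_n=-S^{-1}S^T$.

Two consequences will be used. Any subsequence of the $v_i$ can be moved, unchanged, to the front. Powers of the full twist of the first $m$ strands apply powers of $T_1\cdots T_m$ to $v_1,\dots,v_m$, up to signs.

### 1.2 The initial data of a classical solution

Let $F$ be as in (1), and put $\mathcal U_0=\mathcal U(0)$. This is the matrix of multiplication by $\partial_2$. Its entry in position $(\alpha,\beta)$ comes from the term with $k=\beta-\alpha+1$. Hence $\mathcal U_0$ has ones on the subdiagonal and zeros below it. It is $\eta$-symmetric, and its $(1,1)$ entry is zero. For $n=3$ and $n=4$ it has the form
$$\mathcal U_0=\begin{pmatrix}0&c&h\\1&b&c\\0&1&0\end{pmatrix},\qquad \mathcal U_0=\begin{pmatrix}0&c&g&h\\1&b&f&g\\0&1&b&c\\0&0&1&0\end{pmatrix}.\tag{8}$$
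A shift of $t^2$ by $\log\sigma$ multiplies the $j$-th superdiagonal by $\sigma^{j+1}$, for $j\ge0$.

**Lemma 1.** *The eigenvalues of $\mathcal U_0$ are distinct.*

*Proof.* Let $\Delta$ be the discriminant of the characteristic polynomial of $\mathcal U$. Where $\Delta\neq0$, the powers of $E$ in the tangent algebra are $E^k=\sum u_i^k\,\partial/\partial u_i$. Therefore
$$E^k(\Delta)=2\Delta\sum_{i<j}\frac{u_i^k-u_j^k}{u_i-u_j}.$$
The sum is a symmetric polynomial in the $u_i$, so it is holomorphic, and the identity holds everywhere. By the shape of $\mathcal U_0$, the fields $E^0,\dots,E^{n-1}$ form a frame near $t=0$. Thus $d\Delta=\Delta\,\omega$ for a holomorphic form $\omega$. If $\Delta(0)=0$, then $\Delta\equiv0$, which contradicts semisimplicity. $\Box$

**Lemma 2.** *For $n=3,4$, every matrix (8) with distinct eigenvalues is the matrix $\mathcal U_0$ of a unique classical solution.*

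*Proof.* The matrix is $\eta$-symmetric, so it is diagonalized by some $\Psi$ with $\Psi^T\Psi=\eta$. The first basis vector is cyclic, so all $\psi_{i1}\ne0$. By a), these data define a unique germ of Frobenius manifold. It has $\nabla E=\operatorname{diag}(2-\alpha)$, and $E=\partial_2$ at the base point. In flat coordinates centred at that point, $E$ therefore has the required form.

The terms of $F$ that contain $t^1$ are those of $F_0$. Expand the rest in powers of $t^3$ (and $t^4$). Quasi-homogeneity shows that, up to quadratic terms, the coefficient of $(t^3)^l(t^4)^m$ is a multiple of $e^{kt^2}$, where $k=4-n+l+2m$, provided $k\ne0$. Here $m=0$ if $n=3$.

We have $k\ge1$, except when $n=4$ and $l=m=0$. In that case the coefficient is a cubic polynomial in $t^2$. Its third derivative is the $(3,2)$ entry of $\mathcal U_0$, namely $1$, as in $F_0$. Thus $F$ has the form (1). $\Box$

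## 2. Proof of Theorem 1

**The monodromy at the origin.** Write $\mathcal U_0=R+\sum_{j\ge0}W_j$, where $R$ is the subdiagonal and $W_j$ is the $j$-th superdiagonal. At $t=0$, the substitution $Y=\Psi z^{\hat\mu}Z$ turns (5) into
$$\frac{dZ}{dz}=\Big(\frac Rz+\sum_j W_jz^j\Big)Z .$$
Since $R$ is nilpotent, there is a solution $Z=H(z)z^R$, with $H=\sum H_kz^k$ and $H_0=I$. Its coefficients satisfy
$$kH_k-[R,H_k]=\sum_jW_jH_{k-1-j}.$$
By induction, $H_k$ vanishes above the $(k-1)$-th superdiagonal for $k\ge1$. So $z^{\hat\mu}Hz^{-\hat\mu}=I+O(z)$, and $R$ is the matrix of b). The monodromy is $(-1)^{n-1}e^{2\pi iR}$. Hence $S$ is admissible.

**Analytic continuation.** If two solutions are analytic continuations of each other, their Stokes matrices are equivalent by b).

Conversely, suppose that $F$ and $\tilde F$ have equivalent Stokes matrices. By a) and b), we can continue $F$ to a point $u$ near the base point of $\tilde F$ at which the two Stokes matrices are equal. The path is chosen to avoid the poles of $\Psi$ and the zeros of the $\psi_{i1}$.

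Let $Y$ and $\tilde Y$ be the canonical solutions of the two systems (5) in a Stokes sector. Since the Stokes matrices agree, $\tilde YY^{-1}$ is single-valued on $\mathbf C^*$ and tends to $I$ at infinity. Near the origin, write
$$Y=\Phi z^{\hat\mu}z^RC^{-1},\qquad \tilde Y=\tilde\Phi z^{\hat\mu}z^R\tilde C^{-1}.$$
Single-valuedness says that $\tilde C^{-1}C$ commutes with $e^{2\pi iR}$. As $R$ is a single Jordan block, $\tilde C^{-1}C=\kappa(R)$ for a polynomial $\kappa$. Using $z^{\hat\mu}Rz^{-\hat\mu}=zR$, we find that
$$\tilde YY^{-1}=\tilde\Phi(z)\,\kappa(zR)\,\Phi(z)^{-1}$$
is holomorphic at $0$. By Liouville's theorem it equals $I$.

Thus $\Psi=\kappa(0)\tilde\Psi$, and $\kappa(0)=\pm1$ because $\Psi^T\Psi=\tilde\Psi^T\tilde\Psi$. By (4), the two solutions have the same flat vector fields and the same third derivatives. They also have the same $E$. So the coordinates $t^\alpha$ agree for $\alpha\ne2$, and the coordinates $t^2$ differ by a constant.

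**The case $n\ge5$.** The matrices $\mathcal U_0$, modulo the shift of $t^2$, depend on $\lfloor (n+1)^2/4\rfloor-2$ parameters. By Lemma 1 the Stokes matrix is defined at $t=0$, and it is locally a holomorphic function of these parameters.

On the other hand, the polynomial $\det(S^T+yS)$ is monic and palindromic in $y$. Prescribing it imposes $\lfloor n/2\rfloor$ equations, and having a single Jordan block is then an open condition. So every component of the variety of admissible matrices has dimension at least $n(n-1)/2-\lfloor n/2\rfloor$. The difference between the two counts is $\lfloor(n-3)^2/4\rfloor$. $\Box$

## 3. Reduction to a Second Order Equation for $n=3,4$

### 3.1 Projective structures

A *projective structure* on $\mathcal O$ is an orientation-preserving local homeomorphism $\tau$ from the universal orbifold covering to $\mathbf{CP}^1$. It is equivariant for a representation into $PSL_2(\mathbf C)$, called the *holonomy*, and it is taken up to Möbius transformations. We require a neighbourhood of the puncture to be isomorphic to $\{\operatorname{Im}\tau>\text{const}\}/(\tau\sim\tau+1)$.

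Such a structure makes $\mathcal O$ into a $\lambda$-plane with cone points $u_1,\dots,u_n$. The Schwarzian derivative of $\tau$ has double poles, with exponent differences $\frac12$ at the $u_i$ and $0$ at infinity. Equivalently, $\tau$ is a ratio of two solutions of
$$Pw''+\tfrac12P'w'+Qw=0,\qquad P=\prod_{i=1}^n(\lambda-u_i),\qquad Q=\frac{(n-2)^2}{16}\lambda^{n-2}+\cdots,\tag{9}$$
where $Q$ is a polynomial. The two are related by
$$\{\tau,\lambda\}=\frac{2Q}{P}-\frac{P''}{2P}+\frac{3P'^2}{8P^2}.\tag{10}$$
Isomorphism classes of projective structures are thus the equations (9) modulo affine changes of $\lambda$.

Let $S$ be admissible. The form $S+S^T=S(I+S^{-1}S^T)$ has rank three, both for $n=3$ and for $n=4$. Let $\mathcal V$ be the quotient of $\mathbf C^n$ by its kernel. The group $\pi_1(\mathcal O)$ is generated by the loops $r_i$, with relations $r_i^2=1$. We define
$$\rho_S(r_i)=-T_i\in SO(\mathcal V)\cong PSL_2(\mathbf C).$$
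By d), $\rho_S(r_1\cdots r_n)$ is unipotent and different from the identity, that is, parabolic.

A lift of $\rho_S(r_ir_j)$ to $SL_2$ has trace $\pm s_{ij}$. So this element is loxodromic exactly when $s_{ij}\notin[-2,2]$. The representation determines the $v_i$ up to sign, and hence $S$ up to changes of signs.

### 3.2 The correspondence

**Proposition.** *For $n=3,4$, classical solutions are in one-to-one correspondence with isomorphism classes of projective structures on $\mathcal O$. The correspondence is given by $P=\det(\lambda-\mathcal U_0)$ and, in the notation (8),*
$$Q=\frac{\lambda+b}{16}\quad(n=3),\qquad Q=\frac{\lambda^2+f-2c-b^2}{4}\quad(n=4).\tag{11}$$
*The holonomy is $\rho_S$, where $S$ is the Stokes matrix of the solution.*

*Proof.* We have
$$P=\lambda^3-b\lambda^2-2c\lambda-h\quad(n=3),$$
$$P=q^2-f\lambda^2-2g\lambda-h,\quad q:=\lambda^2-b\lambda-c\quad(n=4).$$
Any equation (9) takes the form (11) after a unique translation of $\lambda$. The entries of $\mathcal U_0$ are then read off uniquely from $P$ and $Q$. Dilations of $\lambda$ correspond to shifts of $t^2$. Lemmas 1 and 2 now give the bijection.

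To compute the holonomy, take a solution $\xi$ of (6) at $t=0$, with components $\xi^1,\dots,\xi^n$. Put
$$x=\frac{2}{2-n}\,(\xi^{n-1}-\lambda\xi^n).$$
The last row of (6) says that $\xi^n=-x'$. We claim that
$$Px'''+\tfrac32P'x''+\big(\tfrac12P''+4Q\big)x'+2Q'x=0 .\tag{12}$$

For $n=3$, we have $\xi^2=-\frac12x-\lambda x'$. The second and first rows of (6) give, respectively,
$$(\xi^1)'=-\tfrac14x+\big(\tfrac32b-2\lambda\big)x'-(\lambda^2-b\lambda-c)x'',$$
$$\xi^1=-\tfrac12\lambda x-(4\lambda^2-3b\lambda-3c)x'-2Px''.$$
Differentiating the second expression and comparing with the first gives (12).

For $n=4$, we have $\xi^3=-x-\lambda x'$. The third row gives
$$(\xi^2)'=-x-(3\lambda-2b)x'-qx''.$$
Differentiate the first two rows and eliminate $(\xi^1)''$. The result is
$$\lambda(\xi^2)'+q(\xi^2)''-(f\lambda+g)(\xi^3)''-(g\lambda+h)(\xi^4)''=0 .$$
In terms of $x$ this is $Px'''+\frac32P'x''+(7\lambda^2-6b\lambda-4c)x'+\lambda x=0$, which is (12).

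The same formulae show that $x=0$ only if $\xi$ is constant. So the solutions $x^{(i)}$ of (12) associated with the $\xi^{(i)}$ are non-zero.

Equation (12) is the symmetric square of (9). The monodromy of (9) has no invariant line. Indeed, such a line would be spanned by a polynomial times a product of some of the $(\lambda-u_i)^{1/2}$. But the only exponent at infinity corresponds to the negative degree $-(n-2)/4$. The monodromy at infinity is parabolic, so the holonomy is Zariski dense in $PSL_2(\mathbf C)$. Hence (12) is irreducible.

It follows from (7) that the $x^{(i)}$ span the solutions of (12). It also follows that $\sum c_jx^{(j)}=0$ exactly when $(c_j)$ is in the kernel of $S+S^T$. Thus the solution space is $\mathcal V$, and $r_i$ acts on it by $T_i$. The symmetric square of a matrix of determinant $-1$ is minus its adjoint action. So the holonomy is $\rho_S$. $\Box$

## 4. Proof of Theorem 2

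**Lemma 3.** *An admissible $S$ is equivalent to a matrix with $s_{12}\notin[-2,2]$ and, if $n=4$, also $s_{34}\notin[-2,2]$.*

*Proof.* Let $n=3$. If all three entries lay in $[-2,2]$, then $x_0x_1x_\infty\le x_0^2+x_1^2$, and (2) would force them all to vanish. So some entry is outside $[-2,2]$, and by d) we can move it to position $(1,2)$.

Let $n=4$. Recall that $T_1T_2T_3T_4$ is unipotent on $\mathcal V$ and is not the identity.

*Step 1: one entry.* Suppose that all entries of all equivalent matrices lie in $[-2,2]$. The real form $S+S^T$ is not positive semidefinite, since otherwise the $T_i$ would lie in a compact group. Its principal minors of orders $1$, $2$ and $4$ are non-negative. So one of order $3$ is negative, and by d) we may assume it is that of $v_1,v_2,v_3$.

This minor equals $2(4-\nu)$, where $\nu=s_{12}^2+s_{13}^2+s_{23}^2-s_{12}s_{13}s_{23}$. Then $K=T_1T_2T_3$ has eigenvalues $-1,m,m^{-1}$, with $m+m^{-1}=\nu-2>2$. By d), the numbers $\langle K^kv_i,v_4\rangle$, for $k\in\mathbf Z$ and $i\le3$, are entries of equivalent matrices. So they are bounded.

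As $v_1,v_2,v_3$ span $\mathcal V$, the vector $v_4$ is orthogonal to the eigenvectors for $m^{\pm1}$. It is therefore the remaining eigenvector of $K$. Then $KT_4$ is diagonalizable, a contradiction. We may thus assume $s_{12}\notin[-2,2]$.

*Step 2: two entries.* Now $A=T_1T_2$ has eigenvalues $1,m,m^{-1}$, with $|m|>1$. Its eigenvectors $y_\pm$ for $m^{\pm1}$ are isotropic and span the plane of $v_1,v_2$. Being non-isotropic, $v_1$ and $v_2$ have non-zero components along both.

Twist the first two strands, and then move the fourth vector to the second place. We get an equivalent matrix $S^{(k)}$ with
$$s^{(k)}_{12}=\pm\langle A^kv_1,v_4\rangle,\qquad s^{(k)}_{34}=\pm\langle A^kv_2,v_3\rangle .$$
Up to sign, each of these has the form $\alpha_+m^k+\alpha_-m^{-k}$. The coefficient $\alpha_\pm$ is non-zero exactly when $y_\pm$ is not orthogonal to $v_4$, respectively $v_3$.

Suppose first that $s_{34}\ne0$. Braids on the last two strands replace $(v_3,v_4)$ by any two consecutive terms of the sequence defined by $v_{j+1}=s_{34}v_j-v_{j-1}$, $j\ge4$. The two sequences $\langle y_\pm,v_j\rangle$ cannot both vanish identically, for then $T_3=T_4$ and the product of the four reflections would be $A$.

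A non-zero solution of the recurrence has two consecutive non-zero terms, because $s_{34}\ne0$. So we may assume that one of $y_\pm$ is orthogonal to neither $v_3$ nor $v_4$. Both entries of $S^{(k)}$ then tend to infinity as $k\to+\infty$ or as $k\to-\infty$, and we are done.

Suppose next that $s_{34}=0$. If one of $v_3,v_4$ were orthogonal to both $y_\pm$, the other would lie in their plane. All four reflections would then preserve the pair of lines $\mathbf Cy_\pm$, which is impossible for a non-trivial unipotent product. So $s^{(k)}_{12}$ is unbounded, and $s^{(k)}_{34}\ne0$ for large $|k|$. This reduces us to the previous case. $\Box$

We now construct infinitely many projective structures with holonomy $\rho=\rho_S$, where $S$ is as in Lemma 3. Put $A=\rho(r_1r_2)$. Put $B=\rho(r_3)$ if $n=3$, and $B=\rho(r_3r_4)$ if $n=4$. Then $AB$ is parabolic and $A$ is loxodromic. For $n=4$, $B$ is loxodromic too.

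**The central piece.** We first find a Schwarzian equation on the $\zeta$-sphere, singular at $0,1,\infty$, with monodromy $A$ at $0$ and $B$ at $1$. Its exponent differences will be $\theta_0,\theta_1,0$, with $\theta_0\notin\mathbf R$. Moreover $\theta_1=\frac12$ if $n=3$, and $\theta_1\notin\mathbf R$ if $n=4$.

If $A$ and $B$ have no common fixed point, lift them to $SL_2$ so that $\operatorname{tr}AB=-2$. Choose the exponent differences so that
$$\operatorname{tr}A=-2\cos\pi\theta_0,\qquad \operatorname{tr}B=-2\cos\pi\theta_1 .$$
The hypergeometric equation with these exponent differences, written without first derivative, has the same three traces. An irreducible pair in $SL_2$ is determined up to conjugation by these traces. So this equation has the required monodromy.

If $A$ and $B$ have a common fixed point, their multipliers there are $m$ and $m^{-1}$, with $|m|\ne1$. In particular $n=4$. The pair is conjugate to $(\tau\mapsto m\tau,\ \tau\mapsto m^{-1}\tau+1)$. It is the monodromy of
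$$\tau=\int\zeta^{\theta_0-1}(\zeta-1)^{-\theta_0}\,d\zeta$$
for a suitable non-real $\theta_0$.

**Closing an end.** Near $\zeta=0$, after a change of local coordinate and a Möbius transformation, we have $\tau=e^w$ with $w=\theta_0\log\zeta$. The variable $w$ ranges over a half-plane
$$\Pi=\{\operatorname{Re}(w/\theta_0)<\text{const}\}.$$
The loop $r_1r_2$ acts on it by $w\mapsto w+\ell$, where $\ell=\pm2\pi i\theta_0$.

The involutions $\rho(r_1)$ and $\rho(r_2)$ conjugate $A$ to $A^{-1}$, so they exchange its fixed points $0$ and $\infty$. They therefore lift to the $w$-plane as
$$\sigma_1(w)=w_0+\ell-w,\qquad \sigma_2(w)=w_0-w,\qquad \sigma_1\sigma_2(w)=w+\ell .$$
Here $w_0$ may be changed by any multiple of $2\pi i$. Let $L$ be the line through $w_0/2$ parallel to $\ell$. Since $\theta_0\notin\mathbf R$, we can choose $w_0$ so that $L$ lies inside $\Pi$, as far from $\partial\Pi$ as we wish.

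Remove the part of the end that lies beyond $L$, and glue the boundary circle $L/\ell\mathbf Z$ to itself by $\sigma_2$. This replaces the end by a disc with two cone points of order two, modelled on a strip around $L$ modulo $\langle\sigma_1,\sigma_2\rangle$. The loops around the two cone points can be chosen to have holonomies $\rho(r_1)$ and $\rho(r_2)$. For $n=4$ we close the end $\zeta=1$ in the same way.

The result is a projective structure on $\mathcal O$ with holonomy $\rho$. It contains the annulus between $\partial\Pi$ and $L$, which separates $u_1,u_2$ from $u_3$ and $\infty$. The modulus of this annulus tends to infinity as $L$ moves away. On a fixed pointed sphere the moduli of such annuli are bounded. So we obtain infinitely many non-isomorphic structures.

By the Proposition and d), they give infinitely many classical solutions whose Stokes matrices are equivalent to $S$. $\Box$

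## 5. Proof of Theorem 3

Let $\rho=\rho_S$ be the holonomy of the hyperbolic structure, acting on the upper half-plane $\mathbf H^+$. Let $\mathbf H^-$ be the lower half-plane. We first classify the *marked* projective structures with holonomy $\rho$.

**The real locus.** Given such a structure, the set $\tau^{-1}(\mathbf{RP}^1)$ descends to a one-dimensional submanifold $\Lambda\subset\mathcal O$. It avoids the cone points, because an involution in $PSL_2(\mathbf R)$ has no real fixed point.

Normalize the holonomy around the puncture to be $\tau\mapsto\tau+1$. Near the puncture, $\tau$ differs from the standard model by a complex translation, so $\operatorname{Im}\tau\to+\infty$. Hence $\Lambda$ is a finite union of disjoint circles.

Call a component $W$ of $\mathcal O\setminus\Lambda$ *positive* or *negative* according as it develops into $\mathbf H^+$ or $\mathbf H^-$. The signs alternate across $\Lambda$, and the component containing the puncture is positive.

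The pull-back of the Poincaré metric is complete on $W$. So $\tau$ maps the universal covering of $W$ isometrically onto $\mathbf H^\pm$, and $\rho$ embeds $\pi_1(W)$ as a group $G_W$. The lifts of the boundary curves map homeomorphically onto open subsets of $\mathbf{RP}^1$ that are disjoint from the limit set of $G_W$.

Suppose that a curve of $\Lambda$ has holonomy of finite order or parabolic holonomy. Its lift then maps onto the whole circle, or onto the circle minus a point. So on both sides of the curve $G_W$ is finite or parabolic cyclic. Both sides are then discs with at most one cone point or puncture, which is impossible. Thus every curve has hyperbolic holonomy, and encloses between $2$ and $n-1$ cone points.

Orient each curve as the boundary of its positive side. Let $\gamma$ be the generator that translates a given lift forward. Then:

> $(*)$ the lift maps onto the arc that runs, in the positive direction of $\mathbf{RP}^1$, from the repelling to the attracting fixed point of $\rho(\gamma)$.

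Next, a negative component $W$ has an elementary group. To see this, take a boundary curve of $W$, and normalize the repelling and attracting fixed points of $\rho(\gamma)$ to $0$ and $\infty$. By $(*)$, the limit set of $G_W$ avoids the positive real axis.

Now realize $W$ in the hyperbolic structure. It lies to the right of the curve, so the limit set of $G_W$ also avoids the negative real axis. The limit set is therefore $\{0,\infty\}$. So $W$ is an annulus or a disc with two cone points.

If $\Lambda$ contains curves enclosing three points, they are all parallel. The components on the two sides of this family are non-elementary, hence positive. So the number of these curves is even, and $\Lambda\in\mathcal L$.

**Uniqueness.** Suppose that two structures $\tau_1,\tau_2$ with holonomy $\rho$ have isotopic real loci. We may assume the loci are equal. The signs of the components agree, since they alternate starting from the puncture.

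By $(*)$, the maps $\tau_1$ and $\tau_2$ send the closure of each lifted component homeomorphically onto the same set. The maps $\tau_2^{-1}\tau_1$ on these closures agree along the curves. Together they form an equivariant homeomorphism of the universal covering that carries one structure to the other.

**Existence.** Given $\Lambda\in\mathcal L$, assign alternating signs to the components, starting with $+$ at the puncture. By the parity condition, all non-elementary components are positive. For each component $W$ put $G_W=\rho(\pi_1W)$, and form
$$\big(\mathbf H^\pm\cup(\mathbf{RP}^1\setminus\text{limit set of }G_W)\big)/G_W .$$
This is homeomorphic to $\overline W$, compatibly with the orientation and the marking. For non-elementary $W$ this follows from the hyperbolic structure on $\mathcal O$. For an annulus or a disc with two cone points it holds with either sign.

The two pieces adjacent to a curve have in common the arc given by $(*)$. Gluing along these arcs by the identity produces a projective structure with holonomy $\rho$ and real locus $\Lambda$.

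**Forgetting the marking.** Marked structures with holonomy $\rho$ are thus classified by $\mathcal L$. Two of them are isomorphic as unmarked structures exactly when they differ by an orientation-preserving mapping class that fixes the conjugacy class of $\rho$. These mapping classes are those of $\operatorname{Aut}(S)$. The Proposition gives the stated bijection.

If $\Lambda=\emptyset$, the structure is the hyperbolic one. Otherwise the image of $\tau$ contains both half-planes, so it is not contained in a disc. $\Box$

## 6. The Cases of $\mathbf{CP}^2$, $\mathbf{CP}^3$ and the Quadric

We use the basis of powers of $c_1$, and divide the potential by the anticanonical degree. The small quantum products then give:

| variety | $P$ | $Q$ | order of symmetry |
|---|---|---|---|
| $\mathbf{CP}^2$ | $\lambda^3-27$ | $\lambda/16$ | $3$ |
| $\mathbf{CP}^3$ | $\lambda^4-256$ | $\lambda^2/4$ | $4$ |
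| quadric threefold | $\lambda^4-108\lambda$ | $\lambda^2/4$ | $3$ |

In each case equation (9) is invariant under the rotations of $\lambda$ of the indicated order. So is the hyperbolic structure on the same orbifold. By (10), the two structures differ by an invariant quadratic differential $Q_0\,d\lambda^2/P$, with $\deg Q_0\le n-3$. In all three cases no non-zero differential of this form is invariant.

Hence the two structures coincide. The Stokes matrices are Fuchsian, and the three quantum cohomologies correspond to $\Lambda=\emptyset$. By Golyshev's modularity theorem [Go], the same holds for the Fano threefolds $V_5$ and $V_{22}$.

The invariants are therefore recovered from $S$ alone, up to the shift of $t^2$, as follows.

1. Form the Fuchsian group $\rho_S(\pi_1\mathcal O)$. Take a generator $\lambda(\tau)$ of its field of automorphic functions with a pole at the cusp.
2. The values of $\lambda$ at the elliptic points are the roots of $P$, and (10) gives $Q$.
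3. After a translation of $\lambda$, (11) gives $\mathcal U_0$, and Lemma 2 gives $F$.

For the triple $(3,3,3)$ of $\mathbf{CP}^2$ one may take $\lambda=\frac14j(\tau)^{1/3}$.

*Proof of the Corollary.* For $n=3$, a classical solution is $F_0+\varphi(s)/t^3$, where $s=t^3e^{t^2}$ and $\varphi=\sum_{k\ge1}A_ks^k$. In (8) we have $b=A_1$, $c=4A_2$ and $h=6A_3$. A shift of $t^2$ rescales $s$.

By Theorem 1, the classical solutions with the Stokes matrix of $\mathbf{CP}^2$ are exactly the branches of (3) that are holomorphic and vanish at $s=0$, up to this rescaling. Indeed, the path of continuation can be chosen to avoid $t^3=0$ except at its ends.

A non-empty element of $\mathcal L$ consists of $k\ge1$ parallel curves around two cone points. On the elliptic curve $y^2=\lambda^3-27$, such a curve lifts to a primitive homology class, defined up to sign. Each primitive class arises from exactly one isotopy class of curves. Multiplying by $k$ identifies $\mathcal L$ with $H_1/\pm1$, where $H_1\cong\mathbf Z[e^{2\pi i/3}]$.

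The group $\operatorname{Aut}(S)$ has order three and acts by cube roots of unity. So $\mathcal L/\operatorname{Aut}(S)$ is the set of Eisenstein integers modulo units, that is, the set of ideals. $\Box$

## 7. Conclusions

For the cohomology type of a projective space, Dubrovin's selection problem is solved in dimensions three and four: the condition at the origin is sufficient. In these dimensions the monodromy data determine the potential as a multivalued function, but they do not determine its expansion (1). For the Fano manifolds of section 6, uniformization selects the geometric expansion.

For $n\ge5$ we have proved only that classical limits are exceptional. We have not characterized the Stokes matrices that admit one, and we do not know whether the classical limit of $QH^*(\mathbf{CP}^{n-1})$ is unique. Other cohomology types, such as those of higher Picard rank, are not treated here.
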